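\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathcal R}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem*{qui}{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Integrable orbit equivalence is not transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

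\begin{abstract}
We show that integrable orbit equivalence is not an equivalence relation on
the free ergodic actions of a non-abelian free group of finite rank, and that
neither is $\LL^p$ orbit equivalence for any finite $p$. In fact, for every
unbounded non-decreasing function $\varphi$, every countable graph is the graph
of $\varphi$-integrable orbit equivalence on some family of such actions. We
also determine how much integrability survives composition: the two ends of a
chain of $n$ integrable orbit equivalences are orbit equivalent with cocycles
whose $(n-1)$-fold iterated logarithm is integrable, and this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Dye \cite{Dye} and of Ornstein and Weiss \cite{OW}, the
partition into orbits remembers nothing about a free ergodic probability
measure-preserving (p.m.p.) action of an infinite amenable group. Much more is
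remembered if one requires that orbit equivalences do not distort distances too
much on average. For instance, Belinskaya proved that integrably orbit
equivalent ergodic transformations are conjugate up to time reversal
\cite{Bel}, and Austin proved that integrable orbit equivalence preserves the
entropy of free ergodic actions of finitely generated amenable groups
\cite{Aus}.

Let us give the definitions. A free p.m.p.\ action $\alpha$ of a finitely
generated group $\Gamma$ on $(X,\mu)$ endows each of its orbits with the metric
$d_\alpha(x,\alpha(\gamma)x)=\abs\gamma$, where $\abs\gamma$ is the word length
of $\gamma$. An \textbf{orbit equivalence} from $\alpha$ to another such action
$\beta$ is an isomorphism $\Phi$ of probability spaces which maps almost every
$\alpha$-orbit onto a $\beta$-orbit. A \textbf{gauge} is an unbounded
non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$. Following
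\cite{DKLT}, we call $\Phi$ \textbf{$\varphi$-integrable} if for each
$\gamma\in\Gamma$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq: def}
\int_X\varphi\bigl(\varepsilon\, d_\beta(\Phi(x),\Phi(\alpha(\gamma)x))\bigr)
\,d\mu(x)<\infty,
\end{equation}
and if $\Phi\inv$ has the same property. The gauge $t^p$ yields
\textbf{$\LL^p$ orbit equivalence}, which for $p=1$ is called
\textbf{integrable orbit equivalence}. These relations between actions are
reflexive and symmetric, and their names invite the following question.

\begin{qui}
Is integrable orbit equivalence transitive? For which gauges $\varphi$ is
$\varphi$-integrable orbit equivalence an equivalence relation?
\end{qui}

At the two ends of the scale, plain orbit equivalence and bounded orbit
equivalence are transitive. So is $\LL^p$ orbit equivalence of ergodic
$\Z$-actions for $p\geq1$, by Belinskaya's theorem. The corresponding relations
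between \emph{groups} are also transitive for $p\geq 1$, since couplings can be
composed \cite{BFS,DKLT}, but composing couplings changes the actions.
For actions, Carderi, Joseph, Le Ma\^itre and Tessera
\cite[Section 2.2]{CJLT} point out that integrability has no reason to survive
composition. They expect transitivity to fail for some concave gauges, but have
no counterexample. Kerr and Li raise the same issue for Shannon orbit
equivalence \cite{KL}, and Correia and Petrakos recently noted that
transitivity is unknown for most quantitative notions of orbit equivalence
\cite{CP}. Observe that a non-integrable composition does not settle the
question: one has to rule out \emph{every} orbit equivalence between the first
and the third action.

We give a negative answer. Say that a finitely generated group
\textbf{virtually has $\F_2$ as a free factor} if it has a finite index
subgroup of the form $\F_2*\Lambda$, where $\Lambda$ may be trivial. The main
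examples are the free groups $\F_r$ for $2\leq r<\infty$. More generally, every
residually finite group with infinitely many ends has this property
(Remark \ref{rem: ends}).

\begin{thmi}\label{thmi: Lp}
Let $\Gamma$ be a finitely generated group which virtually has $\F_2$ as a free
factor. There are free ergodic p.m.p.\ actions $\alpha_0,\alpha_1,\alpha_2$ of
$\Gamma$ such that
\begin{enumerate}[(i)]
\item $\alpha_1$ is $\LL^p$ orbit equivalent to both $\alpha_0$ and $\alpha_2$
for every $p<\infty$;
\item $\alpha_0$ and $\alpha_2$ are not $\LL^p$ orbit equivalent for any $p>0$.
\end{enumerate}
In particular, integrable orbit equivalence is not transitive.
\end{thmi}

One could hope to restore transitivity with a gauge which grows very fast or
very slowly, or to retain some weak form of it. Our second result excludes
both. Graphs are assumed to be simple and undirected.

\begin{thmi}\label{thmi: graphs}
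Let $\Gamma$ be as in Theorem \ref{thmi: Lp}, let $\varphi$ be any gauge and
let $\mathcal G$ be any countable graph. There are free ergodic p.m.p.\
$\Gamma$-actions $\alpha_v$, indexed by the vertices of $\mathcal G$ and all
with the same orbits, such that for $u\neq v$ the actions $\alpha_u$ and
$\alpha_v$ are $\varphi$-integrably orbit equivalent if and only if $u$ and $v$
are adjacent.
\end{thmi}

We then turn to the equivalence relation generated by integrable orbit
equivalence. Two actions $\alpha$ and $\beta$ are \textbf{joined by an
$n$-chain} if there are free p.m.p.\ actions
$\alpha=\alpha_0,\alpha_1,\dots,\alpha_n=\beta$ of finitely generated groups,
each integrably orbit equivalent to the next. Define the iterated logarithms by
$\lambda_0(t)=t$ and $\lambda_{j+1}(t)=\log(1+\lambda_j(t))$. It turns out that
each additional link costs exactly one logarithm.

\begin{thmi}\label{thmi: chains}
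Let $\Gamma$ be as in Theorem \ref{thmi: Lp}, let $n\geq2$ and let $\psi$ be a
gauge. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\psi(t)=O(\lambda_{n-1}(t))$ as $t\to\infty$.
\item Any two free p.m.p.\ actions of finitely generated groups which are
joined by an $n$-chain are $\psi$-integrably orbit equivalent.
\item Any two free ergodic p.m.p.\ $\Gamma$-actions which are joined by an
$n$-chain of $\Gamma$-actions are $\psi$-integrably orbit equivalent.
\end{enumerate}
\end{thmi}

Consequently the transitive closure of integrable orbit equivalence is not
reached in any bounded number of steps (Corollary \ref{cor: steps}).

All the examples come from one construction, which we now sketch. A generator
of a free action of a free group can be multiplied by an element of the full
group of the other generators without changing the orbits. This is a form of
Gaboriau's sliding operation on graphings \cite{Gab00}, see also \cite{MT}. A
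first such move reroutes the edges issued from a small set $E^0$ through a much
smaller set $E^1$. It is cheap because the detour is short. A second move makes
the edges issued from $E^1$ very long. It is cheap because $E^1$ is tiny.
Together, the two moves stretch the edges issued from all of $E^0$, which is
expensive.

It remains to see that no other orbit equivalence does better. For this we work
inside an equivalence relation without outer automorphisms, provided by a
theorem of Gaboriau \cite{Gab11} which builds on work of Popa and Vaes. This is
the only deep result that we use. It leaves us with the inner automorphisms,
and a cost argument shows that these cannot undo the stretching of a free
subgroup of rank two.

That argument is given in Section \ref{sec: stretch} and the construction in
Section \ref{sec: family}. Theorems \ref{thmi: Lp} and \ref{thmi: graphs} are
proved in Section \ref{sec: nontrans}, and Theorem \ref{thmi: chains} in
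Section \ref{sec: chains}. The last section contains two complements and two
questions.

\section{Preliminaries}

Probability spaces are standard and atomless, sets and maps are Borel, and null
sets are neglected. We let $\N=\{1,2,\dots\}$.

\subsection{Integrability conditions}

Let $\alpha$ and $\beta$ be free p.m.p.\ actions of a finitely generated group
$\Gamma$ on $(X,\mu)$ with the same orbits, and let $\varphi$ be a gauge. We
say that they are \textbf{$\varphi$-close} if for \emph{all} $C>0$ and all
$\gamma\in\Gamma$,
\[
\int_X\varphi\bigl(Cd_\beta(x,\alpha(\gamma)x)\bigr)\,d\mu<\infty
\quad\text{and}\quad
\int_X\varphi\bigl(Cd_\alpha(x,\beta(\gamma)x)\bigr)\,d\mu<\infty.
\]
The identity map is then a $\varphi$-integrable orbit equivalence. It suffices
to check closeness for $\gamma$ in a generating set. This follows from the
triangle inequality, the invariance of $\mu$ and the inequality
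\begin{equation}\label{eq: sum}
\varphi(t_1+\dots+t_r)\leq\varphi(rt_1)+\dots+\varphi(rt_r).
\end{equation}

\begin{rema}
Some authors take $\varepsilon=1$ in \eqref{eq: def}. Our results do not depend
on this choice: the orbit equivalences that we construct satisfy
\eqref{eq: def} for every $\varepsilon$, while those that we rule out are
allowed to use any $\varepsilon$.
\end{rema}

\subsection{Full groups and outer automorphisms}

Let $\RR$ be the orbit equivalence relation of a p.m.p.\ action. Its
\textbf{full group} $[\RR]$ consists of the Borel bijections of $X$ whose graph
is contained in $\RR$. Such maps, and more generally partial injections with
graph in $\RR$, preserve $\mu$. An \textbf{automorphism} of $\RR$ is an orbit
equivalence from the action to itself, and it is \textbf{inner} if it belongs
to $[\RR]$. We will use two standard facts, for which we refer to \cite{KM}.

\begin{itemize}
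\item (Dye's lemma.) If $\RR$ is ergodic and $(A_k)$, $(B_k)$ are countable
partitions of $X$ with $\mu(A_k)=\mu(B_k)$ for all $k$, then some $U\in[\RR]$
satisfies $U(A_k)=B_k$ for all $k$.
\item (Recurrence.) For every p.m.p.\ countable Borel equivalence relation and
every Borel set $A$, almost every infinite class which meets $A$ meets it in an
infinite set.
\end{itemize}

The following is part of \cite[Theorem 1.8]{Gab11}.

\begin{theo}[Gaboriau]\label{thm: Gaboriau}
Let $\Gamma_1$ and $\Gamma_2$ be countably infinite groups, each with a given
free p.m.p.\ action. Then $\Gamma_1*\Gamma_2$ has a free ergodic p.m.p.\ action
whose restriction to each $\Gamma_i$ is conjugate to the given one, and whose
orbit equivalence relation has only inner automorphisms.
\end{theo}

\subsection{Nielsen moves}

Here is the form of sliding that we need.

\begin{lemm}\label{lem: Nielsen}
Let $\beta$ be a free p.m.p.\ action of $G*\langle s\rangle$, where $s$ has
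infinite order, and let $U,V$ belong to the full group of the restriction of
$\beta$ to $G$. Let $\beta'$ be the action which agrees with $\beta$ on $G$ and
satisfies $\beta'(s)=U\beta(s)V$. Then $\beta'$ is free and has the same orbits
as $\beta$.
\end{lemm}

\begin{proof}
The orbits agree since $\beta(s)=U\inv\beta'(s)V\inv$. To an orbit $O$ we
attach the multigraph whose vertices are the $G$-orbits in $O$, with one edge
from $Gx$ to $G\beta(s)x$ for each $x\in O$. As $G$ acts freely, the stabilizer
of a point of $O$ is isomorphic to the fundamental group of this multigraph,
which is therefore a tree. In the multigraph attached to $\beta'$, the edge
indexed by $x$ goes from $Gx=GVx$ to $G\beta'(s)x=G\beta(s)Vx$. Since $V$
permutes $O$, the two multigraphs are isomorphic. Hence $\beta'$ has trivial
stabilizers too.
\end{proof}

\section{Stretched free subgroups}\label{sec: stretch}

In this section we show that if a metric stretches the orbits of a free group
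of rank two, then it still stretches half of the edges after the points have
been moved inside their classes in an arbitrary way. No integrability is
required of this displacement.

\begin{prop}\label{prop: stretch}
Let $\beta$ be a free p.m.p.\ action of a finitely generated group on $(X,\mu)$
with orbit equivalence relation $\RR$. Suppose that the free group
$H=\langle a_1,a_2\rangle$ acts on a Borel set $A\subseteq X$, with orbits
contained in the $\RR$-classes, and that for some $P>0$,
\[
d_\beta(x,hx)\geq P\abs h\qquad\text{for all }x\in A\text{ and }h\in H.
\]
Then for every Borel map $\theta:X\to X$ whose graph is contained in $\RR$,
\[
\sum_{i=1}^2\mu\bigl(\{x\in A: d_\beta(\theta(x),\theta(a_ix))>P/2\}\bigr)
\geq\mu(A).
\]
\end{prop}

\begin{proof}
The $H$-action is free and preserves $\mu$. Let
\[
B_i=\{x\in A: d_\beta(\theta(x),\theta(a_ix))\leq P/2\},
\]
and let $\mathcal F$ be the graph on $A$ whose edges are the pairs
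$\{x,a_ix\}$ with $x\in B_i$ and $i\in\{1,2\}$. It is a subgraph of the
Schreier graph of $H$, hence a forest.

For $r\in\N$, let $A_r=\{x\in A: d_\beta(x,\theta(x))\leq r\}$. Suppose that
$x$ and $hx$ belong to $A_r$ and lie in the same component of $\mathcal F$. The
path which joins them in $\mathcal F$ has length $\abs h$, so
\[
P\abs h\leq d_\beta(x,hx)\leq 2r+d_\beta(\theta(x),\theta(hx))
\leq 2r+\frac P2\abs h.
\]
Thus $\abs h\leq 4r/P$, and every component of $\mathcal F$ meets $A_r$ in a
finite set. Since the sets $A_r$ cover $A$, recurrence implies that almost
every component of $\mathcal F$ is finite.

A finite tree has fewer edges than vertices. Averaging over the components, we
get $\mu(B_1)+\mu(B_2)\leq\mu(A)$, which is the desired inequality.
\end{proof}

\section{A family of actions with the same orbits}\label{sec: family}

Throughout this section we fix $n\geq2$.

\begin{defi}
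A \textbf{parameter} consists of a real number $m>0$, positive integers
$1=D_0,D_1,\dots,D_{n-1}$ each of which divides the next, and positive integers
$M_1,\dots,M_n$. Its \textbf{lengths} $\ell_j$ and its \textbf{stretch} $P$ are
\[
\ell_j=M_j+\log D_j\quad(1\leq j<n),\qquad \ell_n=M_n,\qquad P=M_1\cdots M_n.
\]
A pair of gauges $(\varphi,\psi)$ is \textbf{$n$-separated} if for every
integer $K\geq2$ there is a parameter with $m\leq1/K$ such that
\begin{align}
m\,\varphi(K\ell_j)&\leq D_{j-1}/K\qquad\text{for all }1\leq j\leq n,
\label{eq: cheap}\\
m\,\psi(P/K)&\geq1.\label{eq: expensive}
\end{align}
\end{defi}

A parameter will describe $n$ successive moves, the $j$-th of which has length
about $\ell_j$ and takes place on a set of measure $m/D_{j-1}$. Our goal is the
following statement.

\begin{theo}\label{thm: family}
Let $\Gamma$ be a finitely generated group which virtually has $\F_2$ as a free
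factor, and let $(\varphi,\psi)$ be $n$-separated. There are free ergodic
p.m.p.\ $\Gamma$-actions with the same orbits, indexed by the sequences
$\sigma\in\{0,\dots,n\}^\N$, with the following properties.
\begin{enumerate}[(a)]
\item If $\abs{\sigma(k)-\tau(k)}\leq1$ for all $k$, then the actions indexed
by $\sigma$ and $\tau$ are $\varphi$-close.
\item If $\abs{\sigma(k)-\tau(k)}=n$ for infinitely many $k$, then they are not
$\psi$-integrably orbit equivalent.
\end{enumerate}
\end{theo}

Let $F$ be the free group with basis $a_1,a_2,b,c,e_1,\dots,e_n$. We write
$F=H*F'$, where $H=\langle a_1,a_2\rangle$ and
$F'=\langle b,c,e_1,\dots,e_n\rangle$. We first carry out the construction for
a group $\Delta=F*\Lambda$ with $\Lambda$ finitely generated. Its generating
set $S$ is the union of the basis of $F$ and of a finite generating set of
$\Lambda$, so that elements of $F$ have their usual length.

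Theorem \ref{thm: Gaboriau}, applied with $\Gamma_1=\langle b\rangle$, provides
a free p.m.p.\ action of $\Delta$ on $(X,\mu)$ such that $b$ is ergodic and the
orbit equivalence relation $\RR$ has only inner automorphisms. We will never
modify $\RR$, nor the actions of $b$, $c$ and $\Lambda$. We denote by $d_{bc}$
the metric on the $\langle b,c\rangle$-orbits.

We also fix a sequence of parameters $(m_k,(D_{k,j})_j,(M_{k,j})_j)_{k\in\N}$
such that $m_k\leq2^{-n-k}$. Their lengths and stretches are denoted by
$\ell_{k,j}$ and $P_k$.

\subsection{Towers of logarithmic diameter}

\begin{lemm}\label{lem: blocks}
Let $W\subseteq X$ have positive measure and let $N\in\N$. There are a subset
$W'\subseteq W$ with $\mu(W')\geq\mu(W)/2$ and a Borel equivalence relation on
$W'$ all of whose classes have $N$ elements and $d_{bc}$-diameter at most
$4(\log(2N/\mu(W))+1)$.
\end{lemm}

\begin{proof}
Let $\rho=\lceil\log(2N/\mu(W))\rceil$. Borel graphs of bounded degree have
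Borel maximal independent sets \cite{KST}, so there is a Borel set $Z$ which is
maximal among the sets whose points are pairwise at $d_{bc}$-distance greater
than $2\rho$. The balls of radius $\rho$ centered in $Z$ are disjoint and have
at least $3^\rho$ elements. Hence $\mu(Z)\leq3^{-\rho}\leq\mu(W)/(2N)$.

By maximality there is a Borel map $W\to Z$ which moves points by at most
$2\rho$. Its fibers have diameter at most $4\rho$. Using a Borel linear order
on $X$, cut each fiber into classes of size $N$ and discard the remaining
points, of which there are fewer than $N$. The discarded set has measure at
most $N\mu(Z)\leq\mu(W)/2$.
\end{proof}

Let $L_{k,j}=4(\log D_{k,j}+n+1)$ for $1\leq j<n$, and let $L_{k,n}=0$.

\begin{lemm}\label{lem: towers}
There are sets $E_k^0\supseteq E^1_k\supseteq\dots\supseteq E_k^{n-1}=E_k^n$,
for $k\in\N$, such that:
\begin{enumerate}[(i)]
\item the sets $E_k^0$ are pairwise disjoint, and $\mu(E_k^j)=m_k/D_{k,j}$ for
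$0\leq j<n$;
\item for $1\leq j\leq n$ there is a finite family $\mathcal T_{k,j}$ of
injections $g:E_k^j\to E_k^{j-1}$ whose ranges partition $E_k^{j-1}$ and which
satisfy $d_{bc}(x,g(x))\leq L_{k,j}$ for all $x\in E_k^j$.
\end{enumerate}
\end{lemm}

\begin{proof}
We proceed by induction on $k$, and drop the index $k$ from the notation. Let
$W_0$ be the complement of the sets built at the previous stages, so that
$\mu(W_0)\geq1/2$. For $j=1,\dots,n-1$, apply Lemma \ref{lem: blocks} to
$W_{j-1}$ with $N=D_j/D_{j-1}$. Call the resulting classes $j$-blocks, and let
$W_j$ consist of one point from each $j$-block. By induction
$\mu(W_j)\geq2^{-j-1}/D_j$. It follows that the $j$-blocks have diameter at
most $4(\log(2^{j+1}D_j)+1)\leq L_j$.

Since $m\leq2^{-n}$, we may choose $E^n=E^{n-1}\subseteq W_{n-1}$ of measure
$m/D_{n-1}$. We let $\mathcal T_n$ consist of the identity map. For
$j=n-1,\dots,1$, let $E^{j-1}\subseteq W_{j-1}$ be the union of the $j$-blocks
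which meet $E^j$. The family $\mathcal T_j$ consists of the maps which send
$x\in E^j$ to the $i$-th point of its $j$-block, for
$1\leq i\leq D_j/D_{j-1}$.
\end{proof}

\subsection{The actions}

We first make the towers invariant. Let $s$ be one of the generators
$a_1,a_2,e_1,\dots,e_n$. Put $B_k=E_k^0$ if $s=a_i$, and $B_k=E_k^j$ if
$s=e_j$. Since $b$ is ergodic, Dye's lemma yields $U$ in the full group of $b$
such that $U(sB_k)=B_k$ for all $k$, and we replace $s$ by $Us$. Doing this for
each of these generators in turn, we obtain by Lemma \ref{lem: Nielsen} a free
$\Delta$-action $\alpha$ with orbit equivalence relation $\RR$ such that
\[
\alpha(a_i)E_k^0=E_k^0\quad\text{and}\quad\alpha(e_j)E_k^j=E_k^j
\qquad\text{for all }i,j,k.
\]

For $1\leq j\leq n$, define a bijection $T_{k,j}$ of $E_k^{j-1}$ by
\[
T_{k,j}(g(x))=g\bigl(\alpha(e_j)^{M_{k,j}}x\bigr)
\qquad(g\in\mathcal T_{k,j},\ x\in E_k^j).
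\]
In words, $T_{k,j}$ goes down to the base $E_k^j$ of the tower, follows $e_j$
for $M_{k,j}$ steps and climbs back to the floor where it started. The point is
that all the floors share the same $e_j$-edges.

Given $\sigma\in\{0,\dots,n\}^\N$, we define an action $\alpha_\sigma$ of
$\Delta$ by
\begin{align*}
\alpha_\sigma(a_i)&=T_{k,1}^{\,i}\,\alpha(a_i)\,T_{k,1}^{\,i}
&&\text{on }E_k^0,&&\text{if }\sigma(k)\geq1\text{ and }i\in\{1,2\},\\
\alpha_\sigma(e_{j-1})&=T_{k,j}\inv\,\alpha(e_{j-1})
&&\text{on }E_k^{j-1},&&\text{if }2\leq j\leq\sigma(k),
\end{align*}
and $\alpha_\sigma(s)x=\alpha(s)x$ for all the other pairs
$(s,x)\in S\times X$. Thus $\sigma(k)$ is the number of moves performed inside
$E_k^0$.

\begin{lemm}\label{lem: free}
Each $\alpha_\sigma$ is a free p.m.p.\ action with orbit equivalence relation
$\RR$.
\end{lemm}

\begin{proof}
Let $\sigma_j=\min(\sigma,j)$, so that $\alpha_{\sigma_0}=\alpha$ and
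$\sigma_n=\sigma$. Let $U_j$ be equal to $T_{k,j}$ on $E_k^{j-1}$ whenever
$\sigma(k)\geq j$, and to the identity elsewhere. The action
$\alpha_{\sigma_{j-1}}$ agrees with $\alpha$ on $\langle b,c,e_j\rangle$, so
$U_j$ belongs to the full group of its restriction to this subgroup. One passes
from $\alpha_{\sigma_{j-1}}$ to $\alpha_{\sigma_j}$ by multiplying $a_1$ and
$a_2$ (if $j=1$) or $e_{j-1}$ (if $j\geq2$) by powers of $U_j$. We conclude by
Lemma \ref{lem: Nielsen}.
\end{proof}

\subsection{Two metric estimates}

We write $d_\sigma$ for $d_{\alpha_\sigma}$ and put $C_n=16n+33$. The first
estimate says that a single move is short.

\begin{lemm}\label{lem: short}
Suppose that $\abs{\sigma(k)-\tau(k)}\leq1$ for all $k$. Let $s\in S$ and
$x\in X$ be such that $\alpha_\sigma(s)x\neq\alpha_\tau(s)x$. Then there are
$k\in\N$ and $1\leq j\leq n$ such that
\[
x\in E_k^{j-1}\quad\text{and}\quad
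d_\tau(x,\alpha_\sigma(s)x)\leq C_n\ell_{k,j}.
\]
\end{lemm}

\begin{proof}
By the definition of the actions, there are $k$ and $j$ such that
$\{\sigma(k),\tau(k)\}=\{j-1,j\}$ and $x\in E_k^{j-1}$. Moreover, on
$E_k^{j-1}$ we have
$\alpha_\sigma(s)=T_{k,j}^{q}\,\alpha_\tau(s)\,T_{k,j}^{q'}$ for some integers
$q,q'$ of absolute value at most $2$. Since $\tau(k)\leq j$, the
transformations $\alpha_\tau(e_j)$ and $\alpha(e_j)$ agree on the invariant set
$E_k^j$. So $T_{k,j}^q$ and $T_{k,j}^{q'}$ move points by a $d_\tau$-distance
at most $2L_{k,j}+2M_{k,j}$. Therefore
\[
d_\tau(x,\alpha_\sigma(s)x)\leq1+4L_{k,j}+4M_{k,j}\leq C_n\ell_{k,j}.\qedhere
\]
\end{proof}

The second estimate says that the $n$ moves together stretch the whole of
$E_k^0$.

\begin{lemm}\label{lem: long}
Suppose that $\sigma(k)=0$ and $\tau(k)=n$. Then $E_k^0$ is
$\alpha_\sigma(H)$-invariant, and
\[
d_\tau(x,\alpha_\sigma(h)x)\geq P_k\abs h
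\qquad\text{for all }x\in E_k^0\text{ and }h\in H.
\]
\end{lemm}

\begin{proof}
Invariance is clear. We drop the index $k$. For $(x,y)\in\RR$, let $[y:x]$ be
the unique $\gamma\in\Delta$ such that $y=\alpha_\tau(\gamma)x$, so that
$[z:x]=[z:y][y:x]$. Let $\chi:F'\to\Z$ be the homomorphism which sends $e_n$ to
$1$ and the other basis elements to $0$. Note that $\abs u\geq\abs{\chi(u)}$
for all $u\in F'$.

\begin{claim}
For $1\leq j\leq n$ and $x\in E^{j-1}$, the element $[T_jx:x]$ belongs to $F'$
and its image under $\chi$ is $M_j\cdots M_n$.
\end{claim}

\begin{proof}[Proof of the claim]
We use downward induction on $j$. For $j=n$ we have $[T_nx:x]=e_n^{M_n}$. Let
$j<n$. On $E^j$ we have $\alpha(e_j)=T_{j+1}\alpha_\tau(e_j)$. By the induction
hypothesis, for every $y\in E^j$ the element $[\alpha(e_j)y:y]$ belongs to $F'$
and has image $M_{j+1}\cdots M_n$. Now $[T_jx:x]$ is a product of $M_j$ such
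elements and of two elements of $\langle b,c\rangle$.
\end{proof}

Let $h=s_r\cdots s_1$ be a nonempty reduced word, where $s_l=a_{i_l}^{\eta_l}$
and $\eta_l=\pm1$. Put $q_l=\eta_li_l$ for $1\leq l\leq r$, and
$q_0=q_{r+1}=0$. Since the word is reduced, $q_l+q_{l+1}\neq0$ for all
$0\leq l\leq r$. On $E^0$ we have
\[
\alpha_\sigma(s_l)=T_1^{-q_l}\,\alpha_\tau(s_l)\,T_1^{-q_l}.
\]
By the claim, for every $x\in E^0$ we can thus write
\[
[\alpha_\sigma(h)x:x]=u_rs_ru_{r-1}\cdots u_1s_1u_0,
\]
where $u_l\in F'$ and $\chi(u_l)=-(q_l+q_{l+1})P$. In particular
$\abs{u_l}\geq P$, and no $u_l$ is trivial. The above expression is then a
normal form in $H*F'$, so its length is at least $(r+1)P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: family}}

Let $\F_2*\Lambda_0$ have finite index in $\Gamma$. A subgroup of index $n+3$
in $\F_2$ is free of rank $n+4$, and we identify it with $F$. By the Kurosh
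subgroup theorem, its preimage under the retraction $\F_2*\Lambda_0\to\F_2$ has
the form $\Delta=F*\Lambda$. This subgroup has finite index in $\Gamma$, so
$\Lambda$ is finitely generated. For each $k$ we choose a parameter which
witnesses $n$-separation for $K_k=2^{n+k}$, and we consider the resulting
$\Delta$-actions $\alpha_\sigma$.

Let us induce them to $\Gamma$. Fix a section $\pi:\Gamma/\Delta\to\Gamma$ with
$\pi(o)=1$, where $o$ is the trivial coset. On $\tilde X=X\times\Gamma/\Delta$,
endowed with the product of $\mu$ and of the uniform probability measure, let
\[
\tilde\alpha_\sigma(\gamma)(x,v)
=\bigl(\alpha_\sigma(\pi(\gamma v)\inv\gamma\,\pi(v))x,\ \gamma v\bigr).
\]
These $\Gamma$-actions are free and ergodic. They all have the same orbit
equivalence relation $\tilde\RR$, in which $(x,v)$ and $(y,w)$ are equivalent
exactly when $(x,y)\in\RR$. Write $\tilde d_\sigma$ for their orbit metrics. As
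the inclusion of $\Delta$ in $\Gamma$ is a quasi-isometry, there is $Q\geq1$
such that for all equivalent $(x,v)$ and $(y,w)$,
\begin{equation}\label{eq: QI}
\begin{split}
\tilde d_\sigma((x,v),(y,w))&\leq Q\,d_\sigma(x,y)+Q,\\
d_\sigma(x,y)&\leq Q\,\tilde d_\sigma((x,v),(y,w))+Q.
\end{split}
\end{equation}
We show that the actions $\tilde\alpha_\sigma$ have the required properties.

\begin{proof}[Proof of (a)]
Let $C>0$ and $s\in S$. By Lemma \ref{lem: short},
\[
\int_X\varphi\bigl(Cd_\tau(x,\alpha_\sigma(s)x)\bigr)\,d\mu
\leq\varphi(C)+\sum_{k\in\N}\sum_{j=1}^n
\frac{m_k}{D_{k,j-1}}\,\varphi(CC_n\ell_{k,j}).
\]
As soon as $K_k\geq CC_n$, the inner sum is at most $n/K_k$ by
\eqref{eq: cheap}. So the series converges. The same holds with $\sigma$ and
$\tau$ exchanged, hence $\alpha_\sigma$ and $\alpha_\tau$ are $\varphi$-close.
By \eqref{eq: QI} and \eqref{eq: sum}, so are $\tilde\alpha_\sigma$ and
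$\tilde\alpha_\tau$.
\end{proof}

\begin{proof}[Proof of (b)]
By symmetry we may assume that the set
$I=\{k:\sigma(k)=0\text{ and }\tau(k)=n\}$ is infinite. Suppose that $\Phi$ is
a $\psi$-integrable orbit equivalence from $\tilde\alpha_\sigma$ to
$\tilde\alpha_\tau$. It is an automorphism of $\tilde\RR$. By Dye's lemma there
is $U\in[\tilde\RR]$ such that $U\Phi$ preserves $X\times\{o\}$. The
restriction of $U\Phi$ to this set is an automorphism of $\RR$, so it is inner.
Consequently, if $\theta(x)$ denotes the first coordinate of $\Phi(x,o)$, the
graph of $\theta$ is contained in $\RR$.

We have $\tilde\alpha_\sigma(a_i)(x,o)=(\alpha_\sigma(a_i)x,o)$. The
$\psi$-integrability of $\Phi$, together with \eqref{eq: QI} and
\eqref{eq: sum}, thus provides $\varepsilon>0$ such that
\[
J=\sum_{i=1}^2\int_X
\psi\bigl(\varepsilon\,d_\tau(\theta(x),\theta(\alpha_\sigma(a_i)x))\bigr)
\,d\mu<\infty.
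\]
On the other hand, for each $k\in I$, Lemma \ref{lem: long} allows us to apply
Proposition \ref{prop: stretch} with $\beta=\alpha_\tau$, $A=E_k^0$ and
$P=P_k$. The sets $E_k^0$ being disjoint, we get
\[
J\geq\sum_{k\in I}m_k\,\psi(\varepsilon P_k/2).
\]
By \eqref{eq: expensive}, every term with $K_k\geq2/\varepsilon$ is at least
$1$. Hence $J=\infty$, a contradiction.
\end{proof}

\begin{rema}\label{rem: ends}
Let $\Gamma$ be a finitely generated residually finite group with infinitely
many ends. By Stallings' theorem it splits over a finite subgroup, with a
Bass--Serre tree which is not a line. A sufficiently deep normal subgroup of
finite index acts on this tree with trivial edge stabilizers, and the quotient
graph has negative Euler characteristic. So $\Gamma$ virtually has $\F_2$ as a
free factor.
\end{rema}

\section{Failure of transitivity}\label{sec: nontrans}

We now apply Theorem \ref{thm: family} with $n=2$.

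\subsection{Proof of Theorem \ref{thmi: Lp}}

Consider the gauges
\[
\varphi(t)=\exp\bigl((\log(1+t))^2\bigr)\quad\text{and}\quad
\psi(t)=\exp\bigl(\sqrt{\log(1+t)}\bigr).
\]
For every $p\in(0,\infty)$ we have $t^p=O(\varphi(t))$ and $\psi(t)=O(t^p)$.

Let us check that $(\varphi,\psi)$ is $2$-separated. Given $K\geq2$ and a large
integer $w$, let
\[
M_1=1,\qquad M_2=w,\qquad D_1=\lceil\varphi(Kw)\rceil,\qquad
m=\frac1{K\varphi(K\ell_1)},
\]
where $\ell_1=1+\log D_1$. Then $m\leq1/K$, and \eqref{eq: cheap} holds for
$j=1$ and $j=2$. As $w\to\infty$ we have $\ell_1=O((\log w)^2)$, so that
$\log(1/m)=O((\log\log w)^2)$. Since $\log\psi(w/K)$ is equivalent to
$\sqrt{\log w}$, inequality \eqref{eq: expensive} holds when $w$ is large
enough.

The actions indexed by the constant sequences $0$, $1$ and $2$ in Theorem
\ref{thm: family} are as required.\qed

\subsection{Proof of Theorem \ref{thmi: graphs}}

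\begin{lemm}\label{lem: self}
For every gauge $\varphi$, the pair $(\varphi,\varphi)$ is $2$-separated.
\end{lemm}

\begin{proof}
Given $K\geq2$ and a large integer $w$, let $M_1=K^2$, $M_2=w$, $D_1=K$ and
$m=1/\varphi(Kw)$. Then \eqref{eq: expensive} and the case $j=2$ of
\eqref{eq: cheap} hold with equality. The length $\ell_1=K^2+\log K$ does not
depend on $w$, and $m\to0$ as $w\to\infty$. So the case $j=1$ of
\eqref{eq: cheap} and the inequality $m\leq1/K$ hold for large $w$.
\end{proof}

Let $\mathcal G$ be a countable graph. To each pair $\{u,v\}$ of distinct
non-adjacent vertices we assign an infinite set $I_{\{u,v\}}\subseteq\N$, these
sets being pairwise disjoint. We define sequences $\sigma_v\in\{0,1,2\}^\N$ as
follows. On $I_{\{u,v\}}$, one of $\sigma_u,\sigma_v$ is constantly $0$ and the
other is constantly $2$. All the values not specified in this way are $1$.

If $u$ and $v$ are adjacent, then $\abs{\sigma_u(k)-\sigma_v(k)}\leq1$ for all
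$k$. If they are distinct and non-adjacent, then
$\abs{\sigma_u(k)-\sigma_v(k)}=2$ for infinitely many $k$. Theorem
\ref{thmi: graphs} now follows from Lemma \ref{lem: self} and Theorem
\ref{thm: family}.\qed

\begin{rema}
There are continuum many sequences in $\{0,2\}^\N$ any two of which differ in
infinitely many places. Comparing them with the constant sequence $1$, we see
that a single action can be $\varphi$-integrably orbit equivalent to continuum
many actions, no two of which are $\varphi$-integrably orbit equivalent.
\end{rema}

\section{Chains of integrable orbit equivalences}\label{sec: chains}

We begin with the positive half of Theorem \ref{thmi: chains}, which holds for
all finitely generated groups. Each $\lambda_j$ is increasing, concave and
vanishes at $0$, hence is subadditive.

\begin{prop}\label{prop: compose}
A composition of $n$ integrable orbit equivalences between free p.m.p.\ actions
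of finitely generated groups is $\lambda_{n-1}$-integrable.
\end{prop}

\begin{proof}
The inverse of such a composition is of the same kind. So it suffices to prove
\eqref{eq: def}, with $\varepsilon=1$, for the composition itself. We use
induction on $n$, the case $n=1$ being trivial. Write a composition of $n+1$
integrable orbit equivalences as $\Psi\circ\Phi$, where $\Phi$ is an integrable
orbit equivalence from $\alpha$ to $\beta$ and $\Psi$ is a composition of $n$
of them, from $\beta$ to $\beta'$. Let $G$ be the group acting through $\beta$
and let $S$ be its finite symmetric generating set. By the induction hypothesis
the function
\[
f(y)=\max_{s\in S}\lambda_{n-1}\bigl(d_{\beta'}(\Psi(y),\Psi(\beta(s)y))\bigr)
\]
is integrable. There are at most $\abs S^r$ elements of length $r$ in $G$, so
\[
f^*(y)=\sum_{g\in G}(2\abs S)^{-\abs g}f(\beta(g)y)
\]
is integrable as well.

Fix an element $\gamma$ of the group acting through $\alpha$, and let
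\[
L(x)=d_\beta(\Phi(x),\Phi(\alpha(\gamma)x)),\qquad
L'(x)=d_{\beta'}(\Psi\Phi(x),\Psi\Phi(\alpha(\gamma)x)).
\]
The vertices of a $d_\beta$-geodesic from $\Phi(x)$ to $\Phi(\alpha(\gamma)x)$
have the form $\beta(g)\Phi(x)$, for distinct elements $g$ of length at most
$L(x)$. By subadditivity,
\[
\lambda_{n-1}(L'(x))\leq(2\abs S)^{L(x)}f^*(\Phi(x)).
\]
It follows that $\lambda_n(L'(x))\leq L(x)\log(2\abs S)+f^*(\Phi(x))$, and the
right-hand side is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi: chains}]
Proposition \ref{prop: compose} shows that (i) implies (ii), and (iii) is a
special case of (ii).

Suppose that (i) fails, and let $\varphi(t)=t$. We show that $(\varphi,\psi)$
is $n$-separated. Fix $K\geq2$ and a large real number $t$. Let
$M_n=\ell_n=\lceil Kt\rceil$, and let $M_j=1$ for $j<n$. For $j=n-1,\dots,1$ in
this order, let $D_j$ be the least power of $2$ such that $D_j\geq\ell_{j+1}$,
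which determines $\ell_j=1+\log D_j$. Since $\ell_j\leq D_j$, each $D_{j-1}$
divides $D_j$. Finally let $m=1/(K^2\ell_1)$.

We have $m\leq1/K$ and $mK\ell_1=1/K$, while for $j\geq2$ we have
$mK\ell_j\leq\ell_j/K\leq D_{j-1}/K$. So \eqref{eq: cheap} holds. Moreover
$\ell_j\leq2+\log\ell_{j+1}$ for all $j<n$, and therefore
$\ell_1=O(\lambda_{n-1}(t))$ as $t\to\infty$. Because (i) fails, we may choose
$t$ so that $\psi(t)\geq K^2\ell_1$. As $P/K\geq t$, this yields
\eqref{eq: expensive}.

The actions indexed by the constant sequences $0,1,\dots,n$ in Theorem
\ref{thm: family} then form an $n$-chain whose ends are not $\psi$-integrably
orbit equivalent. Hence (iii) fails.
\end{proof}

\begin{coro}\label{cor: steps}
Let $\Gamma$ be as in Theorem \ref{thmi: Lp}. For every $n\geq1$ there are two
free ergodic p.m.p.\ $\Gamma$-actions which are joined by an $(n+1)$-chain of
$\Gamma$-actions but by no $n$-chain.
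\end{coro}

\begin{proof}
The gauge $\lambda_{n-1}$ is not $O(\lambda_n)$. By Theorem \ref{thmi: chains},
there is an $(n+1)$-chain of free ergodic $\Gamma$-actions whose ends are not
$\lambda_{n-1}$-integrably orbit equivalent. We conclude by Proposition
\ref{prop: compose}.
\end{proof}

\section{Further remarks and questions}

\subsection{Stable orbit equivalence}

Austin \cite{Aus} also considers \emph{integrable semi-stable orbit
equivalences}, namely stable orbit equivalences whose two partial cocycles
extend to integrable cocycles. This weaker relation is not transitive either.
Indeed, take $\Gamma=\F_2$ in Theorem \ref{thmi: Lp}. The relation $\tilde\RR$
has cost $2$, so by the induction formula for cost \cite{Gab00}, the domain and
the range of a stable orbit equivalence from $\alpha_0$ to $\alpha_2$ have the
same measure. By ergodicity it extends to an automorphism of $\tilde\RR$, which
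is inner by the argument in the proof of Theorem \ref{thm: family}(b).

Extensions of a partial cocycle are unique up to cohomology
\cite[Section 3]{Aus}. So for every extension $\kappa$, there is a Borel map
$\Theta:\tilde X\to\tilde X$ with graph in $\tilde\RR$ such that
$\Theta(\alpha_0(\gamma)z)=\alpha_2(\kappa(\gamma,z))\Theta(z)$. Proposition
\ref{prop: stretch} does not require $\theta$ to be bijective, so the proof of
Theorem \ref{thm: family}(b) applies with $\Theta$ in place of $\Phi$ and shows
that $\kappa$ is not integrable.

\subsection{A transitive condition}

Although no single gauge gives a transitive relation, a family of gauges can.
Consider the orbit equivalences which are $\exp(t^\delta)$-integrable for
\emph{some} $\delta>0$. These are stable under composition. To see this, repeat
the proof of Proposition \ref{prop: compose} with $\lambda_{n-1}(t)$ replaced
by $\exp(t^\delta)$ in the definition of $f$, where $\delta$ is small enough
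for $f$ to be integrable. Bounding each step of the geodesic separately gives
\[
L'\leq L\,\bigl(L\log(2\abs S)+\log(f^*\circ\Phi)\bigr)^{1/\delta}.
\]
Both $L$ and $\log(f^*\circ\Phi)$ have stretched exponential tails, hence so
does $L'$.

\subsection{Other groups and other actions}

Our proof needs a free factor in order to modify the action, and it needs the
absence of outer automorphisms in order to control all orbit equivalences. It
therefore leaves the following two questions unanswered.

\begin{ques}
Is there a finitely generated amenable group on whose free ergodic actions
integrable orbit equivalence is not transitive?
\end{ques}

\begin{ques}
Suppose that two actions of $\F_2$ are integrably orbit equivalent to the same
Bernoulli shift. Must they be integrably orbit equivalent to each other?
\end{ques}

\end{document}
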